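\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Young tableaux in a diagonal strip, counted by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the determinant formula of Baryshnikov and Romik for the number of standard Young tableaux in a diagonal strip with an arbitrary head and tail. Aitken's matrix for such a shape contains a large unitriangular Toeplitz block. Eliminating this block leaves the required determinant, whose entries are identified using $\sin^2z+\cos^2z=1$. Strips of even and odd thickness are treated together.
\end{abstract}

\section{Introduction}

\subsection{Up-down permutations and four trigonometric series}

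Let $A_r$ count the permutations $\sigma\in S_r$ with $\sigma(1)<\sigma(2)>\sigma(3)<\cdots$, and put
$$ \bar A_r=\frac{A_r}{r!},\qquad \tilde A_r=\frac{\bar A_r}{2^{r+1}-1},\qquad \hat A_r=(1-2^{-r})\tilde A_r. $$
Andr\'e \cite{andre} proved in 1879 that
\begin{equation}\label{eq:andre}
\sec z=\sum_{r\text{ even}}\bar A_rz^r,\qquad \tan z=\sum_{r\text{ odd}}\bar A_rz^r ,
\end{equation}
where the sums run over $r\ge0$. Comparing coefficients in $\tan z=\cot z-2\cot 2z$, and then in $\csc z=\cot(z/2)-\cot z$, gives the companion expansions
\begin{equation}\label{eq:cot}
-\cot z=-\frac1z+\sum_{r\text{ odd}}\tilde A_rz^r,\qquad \csc z=\frac1z+\sum_{r\text{ odd}}\hat A_rz^r .
\end{equation}
We will need nothing else about these numbers.

\subsection{Standard Young tableaux}

We describe a skew Young diagram $D$ by its columns. Rows are indexed by integers that increase downwards, and for $1\le j\le n$ the $j$-th column consists of the boxes in rows $t_j,t_j+1,\ldots,b_j$. The sequences $(t_j)$ and $(b_j)$ are weakly decreasing, and $t_j\le b_j+1$. Let $f(D)$ be the number of standard Young tableaux of shape $D$, that is, of ways to number the boxes $1,\ldots,|D|$ so that all rows and columns increase.

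With the convention $1/r!=0$ for $r<0$, the classical formula of Aitken \cite{aitken}, \cite[Corollary 7.16.3]{ec2}, applied to the transpose of $D$, reads
\begin{equation}\label{eq:aitken}
f(D)=|D|!\,\det\left(\frac1{(a_i+c_j)!}\right)_{i,j=1}^n,\qquad a_i=b_i-i,\quad c_j=j+1-t_j.
\end{equation}
For completeness, its short inductive proof is recalled in Appendix A.

\subsection{Tableaux in a diagonal strip}

Fix a thickness $m\ge2$ and a number of columns $n\ge\lfloor m/2\rfloor$. Throughout the paper we write
$$ k=\lfloor m/2\rfloor,\qquad \eps=m-2k,\qquad d=n-k,\qquad N=2n-m+1=2d+1-\eps. $$
Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ and $\mu=(\mu_1,\ldots,\mu_k)$ be partitions, with zero parts allowed. The \emph{$m$-strip diagram} with $n$ columns, \emph{head} $\lambda$ and \emph{tail} $\mu$ is given by
\begin{equation}\label{eq:shape}
\begin{aligned}
b_i&=k+\mu_i &&(1\le i\le k), &\qquad b_j&=m-j&&(k<j\le n),\\
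t_{n+1-i}&=\eps-d-\lambda_i &&(1\le i\le k), & t_j&=1-j&&(1\le j\le d).
\end{aligned}
\end{equation}
In words, we take $n$ columns of $m$ boxes, each one step higher than the one before. We cut the first $k$ columns level at the bottom and hang $\mu$ below them. Symmetrically, we cut the last $k$ columns level at the top and stand $\lambda$ on them. See Figure \ref{figstrip}. These are the shapes defined by a picture in \cite[Figure 3]{br}.

\begin{figure}[h!]
\begin{center}
\begin{picture}(72,134)(0,0)
\multiput(0,0)(0,12){6}{\framebox(12,12){}}
\multiput(12,36)(0,12){4}{\framebox(12,12){}}
\multiput(24,36)(0,12){5}{\framebox(12,12){}}
\multiput(36,48)(0,12){5}{\framebox(12,12){}}
\multiput(48,60)(0,12){6}{\framebox(12,12){}}
\multiput(60,72)(0,12){5}{\framebox(12,12){}}
\multiput(0,0)(0,12){3}{\makebox(12,12){$\circ$}}
\multiput(48,108)(0,12){2}{\makebox(12,12){$\bullet$}}
\multiput(60,108)(0,12){2}{\makebox(12,12){$\bullet$}}
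\end{picture}
\caption{The $5$-strip with $6$ columns, head $(2,2)$ (marked $\bullet$) and tail $(3,0)$ (marked $\circ$). The unmarked boxes form the \emph{body}. \label{figstrip}}
\end{center}
\end{figure}

Tableaux of a $2$-strip with empty head and tail amount to alternating permutations, and there are $A_{2n}$ of them. Baryshnikov and Romik \cite{br} discovered that thicker strips are governed by the same numbers. For instance, the $5$-strip with empty head and tail has
\begin{equation}\label{eq:five}
f(D)=\frac{(5n-6)!\,\bar A_{2n-3}^2}{2^{4n-6}(2^{2n-2}-1)}.
\end{equation}
Their general formula involves the following quantities, where $p,q\ge0$, the index $i$ runs from $0$ to $\lfloor p/2\rfloor$, and $j$ runs from $0$ to $\lfloor q/2\rfloor$:
\begin{align*}
X_N(p,q)={}&\sum_{i,j}\frac{(-1)^{i+j}\bar A_{N+2i+2j+1}}{(p-2i)!(q-2j)!}
+1_{[p\text{ odd}]}(-1)^{\frac{p+1}2}\sum_j\frac{(-1)^j\bar A_{N+p+2j+1}}{(q-2j)!}\\
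&+1_{[q\text{ odd}]}(-1)^{\frac{q+1}2}\sum_i\frac{(-1)^i\bar A_{N+q+2i+1}}{(p-2i)!}\\
&+1_{[p,q\text{ odd}]}(-1)^{\frac{p+q}2+1}\bar A_{N+p+q+1},\\[6pt]
Y_N(p,q)={}&\sum_{i,j}\frac{(-1)^{i+j}\hat A_{N+2i+2j+1}}{(p-2i)!(q-2j)!}
+1_{[p\text{ even}]}(-1)^{\frac p2}\sum_j\frac{(-1)^j\tilde A_{N+p+2j+1}}{(q-2j)!}\\
&+1_{[q\text{ even}]}(-1)^{\frac q2}\sum_i\frac{(-1)^i\tilde A_{N+q+2i+1}}{(p-2i)!}\\
&+1_{[p,q\text{ even}]}(-1)^{\frac{p+q}2}\hat A_{N+p+q+1}.
\end{align*}

\begin{thm}[Baryshnikov and Romik {\cite[Theorem 4]{br}}]\label{mainthm}
Let $D$ be the $m$-strip diagram \eqref{eq:shape}, and set $L_i=\lambda_i+k-i$ and $M_i=\mu_i+k-i$ for $1\le i\le k$. Then
$$ f(D)=(-1)^{\binom k2}\,|D|!\cdot
\begin{cases}
\det\big(X_{2n-m+1}(L_i,M_j)\big)_{i,j=1}^k&\text{if $m$ is even},\\[4pt]
\det\big(Y_{2n-m+1}(L_i,M_j)\big)_{i,j=1}^k&\text{if $m$ is odd}.
\end{cases} $$
\end{thm}

Our assumption $n\ge k$ is equivalent to $N\ge0$, so it covers every case in which the formula is defined. As an example, take $m=5$, $\lambda=\mu=(0,0)$ and $r=2n-3$. Then
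$$ \frac{f(D)}{(5n-6)!}=-\det\begin{pmatrix}\hat A_r&\hat A_r+\tilde A_r\\ \hat A_r+\tilde A_r&2\hat A_r+2\tilde A_r\end{pmatrix}=\tilde A_r^2-\hat A_r^2, $$
which is \eqref{eq:five}. For $n=2$ and $n=3$ it returns $2$ and $42$, the counts for the $2\times2$ and $3\times3$ squares.

The purpose of this paper is to prove Theorem \ref{mainthm} directly from \eqref{eq:aitken}. Section \ref{secelim} reduces the order of Aitken's determinant from $n$ to $k$ by one block elimination, and Section \ref{secproof} evaluates the entries that remain.

\subsection{Earlier work}

The proof in \cite{br} builds on the transfer operator method of Elkies \cite{elkies}. It requires a complete system of eigenfunctions on a $k$-dimensional simplex, a Schur function formula for the volumes contributed by the head and tail, two applications of Andr\'eief's identity, and a computation of Fourier coefficients. The final calculation is written out for even $m$.

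Jin \cite{jin} found a second proof. She extended the ribbon determinant of Hamel and Goulden \cite{hg} to thickened ribbons, which are needed for odd $m$, by means of an involution on families of double lattice paths. Kim and Yoo \cite{ky} later obtained a generalization of the Hamel--Goulden formula, containing a result of Jin, from Bazin's identity. On this route the entries of the determinant count tableaux of thin strips, and these counts must then be evaluated separately.

Two ideas that we use have clear precedents. Stanley \cite{stanley}, in work related to that of Gessel and Viennot \cite{gv}, extracted from Aitken's determinant the generating functions of certain periodic shapes as quotients of power series. His shapes include two families of $3$-strips, but not the general $m$-strip. The idea of shrinking a Jacobi--Trudi determinant by linear algebra alone appears in Lascoux and Pragacz \cite{lp}, and in \cite{cyy,ky}. What we add is the observation that one Schur complement, taken with respect to an explicitly invertible block, yields both the determinant of Theorem \ref{mainthm} and its entries. No operators, lattice paths or ribbon decompositions are needed.

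\section{Eliminating the body \label{secelim}}

For an integer $p\ge-1$, define the formal Laurent series
$$ F_p=\sum_{r\in\Z}\frac{x^r}{(p+2r)!}=u_p+w_p, $$
where $u_p$ collects the finitely many nonzero terms with $r\le0$, and $w_p$ collects the terms with $r\ge1$. Since $\eps\in\{0,1\}$, the series $F_\eps$ is a power series with constant term $1$. Writing $[x^r]$ for the coefficient of $x^r$, put
\begin{equation}\label{eq:Z}
Z(p,q)=(-1)^{d+1}[x^{d+1}]\left(\frac{w_pw_q}{F_\eps}-F_{p+q-\eps}\right)\qquad(p,q\ge0).
\end{equation}

\begin{prop}\label{propelim}
We have $f(D)=(-1)^{\binom k2}|D|!\,\det\big(Z(L_i,M_j)\big)_{i,j=1}^k$.
\end{prop}

\begin{proof}
For the diagram \eqref{eq:shape}, the sequences in \eqref{eq:aitken} are
\begin{align*}
(a_1,\ldots,a_n)&=(M_1,\ldots,M_k,\ \eps-2,\eps-4,\ldots,\eps-2d),\\
(c_1,\ldots,c_n)&=(2,4,\ldots,2d,\ N+1+L_k,\ldots,N+1+L_1).
\end{align*}
Move the last $k$ columns of Aitken's matrix to the front and reverse their order. This multiplies the determinant by $(-1)^{kd+\binom k2}$. Since $N+1=2d+2-\eps$, the new matrix is $\left(\begin{smallmatrix}Q&P\\R&U\end{smallmatrix}\right)$, where for $1\le i,j\le k$ and $1\le r,s\le d$,
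\begin{align*}
Q_{ij}&=[x^{d+1}]F_{M_i+L_j-\eps}, & P_{ir}&=[x^r]w_{M_i},\\
R_{sj}&=[x^{d+1-s}]w_{L_j}, & U_{sr}&=[x^{r-s}]F_\eps .
\end{align*}
(If $d=0$, only $Q$ is present.) The block $U$ is upper triangular and Toeplitz, with ones on its diagonal. Hence $\det U=1$ and $(U^{-1})_{rs}=[x^{s-r}]F_\eps^{-1}$. By the rule for multiplying power series,
$$ (PU^{-1}R)_{ij}=\sum_{1\le r\le s\le d}[x^r]w_{M_i}\cdot[x^{s-r}]F_\eps^{-1}\cdot[x^{d+1-s}]w_{L_j}
=[x^{d+1}]\frac{w_{M_i}w_{L_j}}{F_\eps}. $$
Thus $(Q-PU^{-1}R)_{ij}=(-1)^dZ(L_j,M_i)$. Clearing $P$ by row operations, we get
$$ \det\begin{pmatrix}Q&P\\R&U\end{pmatrix}=\det(Q-PU^{-1}R)=(-1)^{kd}\det\big(Z(L_i,M_j)\big)_{i,j=1}^k . $$
The two factors $(-1)^{kd}$ cancel, and the claim follows from \eqref{eq:aitken}.
\end{proof}

\section{Proof of Theorem \ref{mainthm} \label{secproof}}

It remains to identify $Z(p,q)$. Substitute $x=-z^2$, so that
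$$ F_0=\cos z,\qquad F_1=\frac{\sin z}z,\qquad F_{p+2}=\frac{F_p}{-z^2},\qquad
u_p=\sum_{i=0}^{\lfloor p/2\rfloor}\frac{(-1)^iz^{-2i}}{(p-2i)!}. $$
Define
$$ (\alpha,\beta)=\begin{cases}(\sec z,\ \tan z)&\text{if }\eps=0,\\(\csc z,\ -\cot z)&\text{if }\eps=1,\end{cases}
\qquad\quad v_p=1_{[p+\eps\text{ odd}]}\,(-1)^{\lceil p/2\rceil}z^{-p}. $$

\begin{lem}\label{lemtrig}
For all $p,q\ge0$:
\begin{enumerate}
\item[(a)] $F_pF_q-F_\eps F_{p+q-\eps}=v_pv_q$;
\item[(b)] the series $\alpha F_p+\beta v_p$ contains no positive power of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Raising $p$ by $2$ divides both sides of (a), and the series in (b), by $-z^2$. As (a) is symmetric in $p$ and $q$, we may assume that $p,q\in\{0,1\}$.

If $p=\eps$ or $q=\eps$, both sides of (a) vanish. If $p=q=1-\eps$, then (a) says that $z^{-2p}(\sin^2z+\cos^2z)=z^{-2p}$. The series in (b) equals $z^{-\eps}$ when $p=\eps$, and $0$ when $p=1-\eps$.
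\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $1/F_\eps=z^\eps\alpha$ and $2d+2-\eps=N+1$, the definition \eqref{eq:Z} and Lemma \ref{lemtrig}(a) give
\begin{align*}
Z(p,q)&=[z^{N+1}]\,\alpha\big((F_p-u_p)(F_q-u_q)-F_\eps F_{p+q-\eps}\big)\\
&=[z^{N+1}]\,\alpha\big(u_pu_q-F_pu_q-u_pF_q+v_pv_q\big).
\end{align*}
Now $N+1\ge1$, while $u_p$ and $u_q$ contain no positive power of $z$. So by Lemma \ref{lemtrig}(b) we may replace $-\alpha F_p$ by $\beta v_p$, and $-\alpha F_q$ by $\beta v_q$, without changing this coefficient:
\begin{equation}\label{eq:four}
Z(p,q)=[z^{N+1}]\big(\alpha\,u_pu_q+\beta\,v_pu_q+\beta\,u_pv_q+\alpha\,v_pv_q\big).
\end{equation}
Write $\alpha_r$ and $\beta_r$ for the coefficients of $z^r$ in $\alpha$ and $\beta$. Written out, \eqref{eq:four} is
\begin{align*}
Z(p,q)={}&\sum_{i,j}\frac{(-1)^{i+j}\alpha_{N+2i+2j+1}}{(p-2i)!(q-2j)!}
+1_{[p+\eps\text{ odd}]}(-1)^{\lceil p/2\rceil}\sum_j\frac{(-1)^j\beta_{N+p+2j+1}}{(q-2j)!}\\
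&+1_{[q+\eps\text{ odd}]}(-1)^{\lceil q/2\rceil}\sum_i\frac{(-1)^i\beta_{N+q+2i+1}}{(p-2i)!}\\
&+1_{[p+\eps,\,q+\eps\text{ odd}]}(-1)^{\lceil p/2\rceil+\lceil q/2\rceil}\alpha_{N+p+q+1}.
\end{align*}
If $\eps=0$, then $N$ is odd, so $\alpha$ occurs here with even indices and $\beta$ with odd indices. By \eqref{eq:andre} the expression is, term by term, $X_N(p,q)$. If $\eps=1$, then $N$ is even, so all the indices are odd and positive. By \eqref{eq:cot} the expression is, term by term, $Y_N(p,q)$. Together with Proposition \ref{propelim}, this proves the theorem.
\end{proof}

\section{Additional comments and questions}

\paragraph{1. The role of parity.}
In Aitken's matrix for the uncut strip, the arguments of the factorials change by $2$ from one diagonal to the next. The first nonzero diagonal therefore consists of $1/0!$ or of $1/1!$, according to the parity of $m$, and lies $k$ steps below the main one. This accounts for the order $k$ of the final determinant. It also shows that the difference between $X_N$ and $Y_N$ is the difference between dividing by $\cos z$ and dividing by $\sin z/z$.

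\paragraph{2. The entries as tableau counts.}
The number $Z(p,q)$ depends on $d$ and $\eps$, but not on $k$. Taking $k=1$ in Proposition \ref{propelim} shows that $Z(p,q)=f(D')/|D'|!$, where $D'$ is the $(2+\eps)$-strip with $d+1$ columns, head $(p)$ and tail $(q)$. This recovers the interpretation of the entries in terms of thin strips found in \cite{br,jin}.

\paragraph{3. Random tableaux.}
The method of \cite{br} also produces the eigenfunctions of the transfer operators, which describe a random tableau in a long strip. Our argument only counts. Can the local statistics of such a tableau be read off as easily from the inverse of Aitken's matrix?

\section*{Appendix A. Proof of Aitken's formula}

We recall the standard induction on $|D|$. Fix the increasing sequence $(c_j)$, and let $\Delta(a)$ denote the determinant in \eqref{eq:aitken}. Column $j$ of $D$ has $a_j+c_j$ boxes. If $|D|=0$, then $a_i+c_j=c_j-c_i$, so the matrix is unitriangular and $\Delta(a)=1$.

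Let $|D|>0$. In each of the $n!$ terms of $\Delta(a)$, the arguments of the factorials add up to $|D|$. Since $r/r!=1/(r-1)!$ for every integer $r$, it follows that
$$ |D|\,\Delta(a)=\sum_{i=1}^n\Delta(a_1,\ldots,a_i-1,\ldots,a_n). $$
If column $i$ of $D$ is empty, the $i$-th matrix on the right vanishes where rows $i,\ldots,n$ meet columns $1,\ldots,i$, so it is singular. If $b_i=b_{i+1}$, it has two equal rows. The remaining indices $i$ are exactly the columns whose bottom box can hold the entry $|D|$ of a tableau. By induction, the $i$-th term is then $1/(|D|-1)!$ times the number of tableaux with $|D|$ in that box. Summing over $i$ gives \eqref{eq:aitken}. \qed

\end{document}
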